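\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\noindent{\Large Degenerations and the subgroup growth of nilpotent groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
{\it We prove that the degrees of subring growth and of ideal growth cannot decrease under a degeneration of algebras. In particular, the degree of (normal) subgroup growth of a nilpotent group is at most that of its associated graded group. The graded group does not determine either degree, even approximately. In class $3$ the ratio of the two values can tend to $1+\sqrt2$. For normal subgroups, the degree of the group can stay bounded while that of its graded group is almost the Hirsch length.}

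\section*{Introduction}

Let $G\neq1$ be a finitely generated torsion-free nilpotent group of Hirsch length $h(G)$. Grunewald, Segal and Smith \cite{GSS} introduced the zeta functions
\[
\zeta^{\le}_G(s)=\sum_{H\le G}|G:H|^{-s},\qquad \zeta^{\lhd}_G(s)=\sum_{H\lhd G}|G:H|^{-s},
\]
where $H$ runs over subgroups of finite index. Their abscissae of convergence $\alpha^{\le}(G)$ and $\alpha^{\lhd}(G)$ are the degrees of subgroup growth and of normal subgroup growth. Counting subrings and ideals gives the same notions for a ring which is additively isomorphic to $\Z^h$. Throughout, $*$ stands for $\le$ or $\lhd$.

Du Sautoy and Grunewald proved that $\alpha^*$ is rational \cite{dSG}. Relating it to the structure of the group or ring is a basic open problem, see \cite[Problem 4.5]{Voll} and \cite[Section 1.1]{Sulca}. It is known that
\[
h(G/[G,G])\le\alpha^{\lhd}(G)\le\alpha^{\le}(G)\le h(G),\qquad h(G)\le 6\,\alpha^{\le}(G),
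\]
see \cite{GSS} and \cite[Theorem 5.6.6]{LS}. Paajanen obtained finer bounds in class $2$ \cite{Paa}, and Rossmann determined $\alpha^\lhd$ for groups of maximal class \cite{Ros17}. The work closest to ours is that of Sulca \cite{Sulca}. He proved that $\alpha^*$ depends only on the complex Mal'cev Lie algebra of the group, or on the complexification of the ring. Thus $\alpha^*$ is constant on the orbits of the variety of algebras.

For the growth of balls much more is true. Let $\gr G$ be a finitely generated torsion-free nilpotent group whose rational Lie algebra is the graded algebra attached to the lower central series of that of $G$. It is unique up to commensurability. By Pansu's theorem \cite{Pansu}, the groups $G$ and $\gr G$ have the same asymptotic cone, and they have the same degree of word growth. This raises the problem of comparing $\alpha^*(G)$ with $\alpha^*(\gr G)$. To our knowledge, the question of their equality goes back to du Sautoy and Woodward \cite{dSW}. Individual pairs of small Hirsch length can be compared using the explicit formulae in \cite{dSW,Ros18}, and we claim no priority for the mere existence of a pair with different degrees. We are not aware of an earlier general inequality, or of a result on the possible size of the difference.

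Our first result extends Sulca's theorem from orbits to orbit closures.

\begin{theoremA}
The degrees of subring growth and of ideal growth do not decrease under degenerations. In particular, $\alpha^*(G)\le\alpha^*(\gr G)$ for every $G$.
\end{theoremA}

In class at most $2$ the groups $G$ and $\gr G$ are commensurable, so equality holds. Our second result shows that it fails by a large margin from class $3$ on.

\begin{theoremB}
There are groups of class $3$ for which $\alpha^*(\gr G)/\alpha^*(G)$ tends to any prescribed number in $[1,1+\sqrt2]$. For groups of arbitrary class, $\alpha^\lhd(\gr G)$ is not bounded by any function of $\alpha^\lhd(G)$.
\end{theoremB}

The precise statements are in Sections \ref{secA} and \ref{secB}. Together with the bounds above they give
\[
\alpha^{\le}(G)\le\alpha^{\le}(\gr G)\le 6\,\alpha^{\le}(G),
\]
where $6$ cannot be replaced by a number smaller than $1+\sqrt2$. We do not determine the best constant. Neither degree is an invariant of the asymptotic cone. Our results do not decide whether the degrees are invariants of quasi-isometry.

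Our method is to express $\alpha^*$ through the dimensions of projective varieties of subalgebras over $\C[[t]]$. Spaces of such subalgebras were studied by du Sautoy and Loeser \cite{dSL}. The formula, and its use for semicontinuity, are analogous to Musta\c t\u a's treatment of log canonical thresholds by jet schemes \cite{Mus}. Projective families of submodules were used for semicontinuity in representation theory by Drozd and Greuel \cite{DG}.

\section{The degrees of growth under degenerations}

\subsection{Definitions and notation}
A {\it ring} is a free $\Z$-module $L$ of rank $h\ge1$ with a bilinear product. Ideals are two-sided. Let $a_N^{\le}(L)$ and $a_N^\lhd(L)$ be the numbers of subrings and of ideals of index $N$. Then
\[
\zeta_L^*(s)=\sum_N a_N^*(L)N^{-s}=\prod_p\zeta^*_{L,p}(s),\qquad \zeta^*_{L,p}(s)=\sum_{n\ge0}a^*_{p^n}(L)p^{-ns},
\]
and $\alpha^*(L)$ is the abscissa of convergence of $\zeta^*_L$. If $L$ is a Lie ring and $L\otimes\mathbb Q$ is the rational Lie algebra of $G$, then $\alpha^*(G)=\alpha^*(L)$, see \cite[Section 4]{GSS} and \cite[Section 5]{dSG}. Every nilpotent Lie ring $L$ arises in this way.

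The group ${\rm GL}_h(\C)$ acts on the space $\C^{h^3}$ of algebra structures on $\C^h$. An algebra $\mathfrak a$ {\it degenerates} to $\mathfrak b$, written $\mathfrak a\to\mathfrak b$, if $\mathfrak b$ lies in the Zariski closure of the orbit of $\mathfrak a$.

Put $O=\C[[t]]$. A {\it lattice} in a free $O$-module of finite rank is a submodule of finite codimension over $\C$. This codimension is its {\it colength}. For a complex algebra $\mathfrak a$ of dimension $h$, let $Y_n^{\le}(\mathfrak a)$ and $Y_n^\lhd(\mathfrak a)$ be the sets of lattices of colength $n$ in $\mathfrak a[[t]]$ which are subalgebras and ideals, respectively. A lattice of colength $n$ contains $t^n\mathfrak a[[t]]$. So $Y_n^*(\mathfrak a)$ is a closed subvariety of the Grassmannian of subspaces of codimension $n$ in $\mathfrak a\otimes\C[t]/(t^n)$. With the convention $\dim\varnothing=-\infty$, we define
\[
\sigma^*(\mathfrak a)=\sup_{n\ge1}\frac{\dim Y_n^*(\mathfrak a)+1}{n}.
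\]
For a ring $L$, the same equations define a projective scheme $Y_n^*(L)$ over $\Z$. Its $\F_p$-points are the $\F_p[[t]]$-subalgebras, respectively ideals, of colength $n$ in $L\otimes\F_p[[t]]$.

\subsection{Method of computing the degrees}
The next lemma is a simple case of the transfer principle (compare \cite{DL}). We include a proof.

\begin{lemma}\label{transfer}
Let $X$ be an affine scheme of finite type over $\Z[\pi]$ and let $n\ge1$. For almost all primes $p$,
\[
|X(\Z/p^n)|=|X(\F_p[t]/(t^n))|,
\]
where $\pi$ is sent to $p$ and to $t$, respectively.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$. Write $R_j$ for either $\Z/p^j$ or $\F_p[t]/(t^j)$.

Let $X\subset\mathbb A^k$ be defined by polynomials $f_i(\pi,x)$, and let $X_0\subset\mathbb A^k_\Z$ be defined by the $f_i(0,x)$. By generic smoothness and Noetherian induction, after inverting an integer $N$ we can partition $X_0$ into finitely many locally closed affine subschemes $S$, each smooth over $\Z[1/N]$ of pure relative dimension $e=e(S)$. For $(v,y)\in S\times\mathbb A^k$ we have
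\[
f_i(\pi,v+\pi y)=\pi g_i(\pi,v,y)
\]
with $g_i\in\mathcal O(S)[\pi,y]$. Let $X_S$ be the closed subscheme of $S\times\mathbb A^k$ over $\Z[\pi]$ defined by the $g_i$.

Let $p\nmid N$. A pair $(v,y)\in S(R_n)\times R_n^k$ satisfies $v+\pi y\in X(R_n)$ if and only if its reduction lies in $X_S(R_{n-1})$. Since $S$ is smooth, there are $p^{e+k}|X_S(R_{n-1})|$ such pairs. Each point of $X(R_n)$ with residue in $S(\F_p)$ comes from $p^{e(n-1)}$ choices of $v$ and then $p^k$ choices of $y$. Therefore
\[
|X(R_n)|=\sum_S p^{e(S)(2-n)}\,|X_S(R_{n-1})|,
\]
and the induction hypothesis applies to each $X_S$.
\end{proof}

\begin{lemma}\label{points}
For each $n\ge1$ and almost all $p$, we have $a^*_{p^n}(L)=|Y_n^*(L)(\F_p)|$.
\end{lemma}

\begin{proof}
Let $(R,\pi)$ be $(\Z_p,p)$ or $(\F_p[[t]],t)$, and fix a basis $e_1,\dots,e_h$ of $L$. A submodule of index $p^n$ in $L\otimes R$ is the row span of an upper triangular matrix $M$ with diagonal $\pi^{\lambda_1},\dots,\pi^{\lambda_h}$, where $\sum\lambda_i=n$. The sequence $\lambda$ is determined by the submodule. The span depends only on the residues modulo $\pi^n$ of the entries above the diagonal. Each submodule comes from exactly $\prod_{i<j}p^{n-\lambda_j}$ choices of these residues.

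Let $M_i$ be the rows of $M$. The span is a subalgebra if and only if
\[
(M_iM_j)\operatorname{adj}M\equiv0\pmod{\pi^n}\qquad\text{for all }i,j.
\]
For ideals, replace $M_iM_j$ by $M_ie_j$ and $e_jM_i$. For fixed $\lambda$ these conditions define an affine scheme over $\Z[\pi]$. Apply Lemma \ref{transfer} and sum over $\lambda$.
\end{proof}

We use two results of du Sautoy and Grunewald \cite[Theorem 1.4, Sections 4 and 5]{dSG}. See also \cite[Theorem 2.2 and Proposition 2.5]{Sulca}.

\begin{enumerate}
\item[(F1)] The abscissa of convergence of each $\zeta^*_{L,p}$ is strictly smaller than $\alpha^*(L)$.
\item[(F2)] There are finitely many integers $A_j\ge1$ and $B_j$, non-empty sets of indices $J_1,\dots,J_w$, and a constant $C$, such that for almost all $p$
\[
\zeta^*_{L,p}(s)=1+\sum_{k=1}^w\gamma_k(p)\prod_{j\in J_k}\frac{x_j}{1-x_j},\qquad x_j=p^{B_j-A_js}.
\]
Each $\gamma_k(p)$ is independent of $s$, and is either $0$ or at least $p^{-C}$.
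\end{enumerate}

To obtain (F2) from their formula, note that the coefficient of each cone is a number of $\F_p$-points multiplied by fixed powers of $p$ and $p-1$. The factors which do not depend on $s$ have the form $p^{-B}/(1-p^{-B})$ with $B>0$, and we absorb them into $\gamma_k(p)$. The terms independent of $s$ add up to the constant term $1$.

\begin{proposition}\label{formula}
For every ring $L$ we have $\alpha^*(L)=\sigma^*(L\otimes\C)$.
\end{proposition}

\begin{proof}
Write $\alpha$ and $\sigma$ for the two sides, and put $d_n=\dim Y_n^*(L\otimes\C)$. We fix $n$ and use Lemma \ref{points}. If $d_n=-\infty$, then $a^*_{p^n}(L)=0$ for almost all $p$. Otherwise the Lang--Weil estimates \cite{LW} give
\begin{equation}\label{upper}
a^*_{p^n}(L)\le C_np^{d_n}\qquad\text{for almost all }p.
\end{equation}
They also give $a^*_{p^n}(L)\ge\frac12p^{d_n}$ for almost all primes which split completely in a number field over which a geometric component of dimension $d_n$ is defined. These primes have positive density. Hence $\sum_pa^*_{p^n}(L)p^{-ns}$ diverges at $s=(d_n+1)/n$, and so $\sigma\le\alpha$.

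For the converse we use (F2). Discard those $k$ for which $\gamma_k(p)=0$ for almost all $p$. Let $s>\sigma$ be real. Fix $k$ and positive integers $r_j$ for $j\in J_k$, and put $n=\sum r_jA_j$. All terms in the expansion of (F2) as a power series in $p^{-s}$ are non-negative. So \eqref{upper} gives, for almost all $p$,
\begin{equation}\label{term}
\gamma_k(p)\prod_{j\in J_k}x_j^{r_j}\le a^*_{p^n}(L)p^{-ns}\le C_n\,p^{-1-n(s-\sigma)}.
\end{equation}
Taking all $r_j=1$, we see that $\sum_p\gamma_k(p)\prod_{j\in J_k}x_j$ converges.

Next let $p$ tend to infinity in \eqref{term} through primes with $\gamma_k(p)\ne0$. We obtain
\[
\sum_{j\in J_k}r_j(B_j-A_js)\le C-1.
\]
The $r_j$ are arbitrary, so $B_j-A_js\le0$ for every $j\in J_k$. This holds for every $s>\sigma$ and $A_j\ge1$, so the inequality is strict. Thus $x_j\le\frac12$ for large $p$. It follows that for some $p_0$ the sum $\sum_{p\ge p_0}(\zeta^*_{L,p}(s)-1)$ converges.

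Suppose that $\sigma<\alpha$, and apply this with some $s\in(\sigma,\alpha)$. By (F1), the finitely many factors with $p<p_0$ converge at some $s'\in[s,\alpha)$. Then $\zeta_L^*(s')$ converges, which is a contradiction.
\end{proof}

\subsection{The degeneration theorem}\label{secA}

\begin{theoremA}
Let $L$ and $L'$ be rings of the same rank. If $L\otimes\C\to L'\otimes\C$, then
\[
\alpha^{\le}(L)\le\alpha^{\le}(L')\quad\text{and}\quad\alpha^{\lhd}(L)\le\alpha^{\lhd}(L').
\]
In particular, $\alpha^*(G)\le\alpha^*(\gr G)$ for every finitely generated torsion-free nilpotent group $G\neq1$.
\end{theoremA}

\begin{proof}
Fix $n$. The pairs $(\mathfrak a,H)$ with $H\in Y_n^*(\mathfrak a)$ form a closed subset of the product of $\C^{h^3}$ and a Grassmannian. Its projection to $\C^{h^3}$ is proper. Hence, for every $d$, the set
\[
\{\mathfrak a:\dim Y_n^*(\mathfrak a)\ge d\}
\]
is closed. It is also stable under ${\rm GL}_h(\C)$. So $\mathfrak a\to\mathfrak b$ implies $\dim Y_n^*(\mathfrak a)\le\dim Y_n^*(\mathfrak b)$ for all $n$, and therefore $\sigma^*(\mathfrak a)\le\sigma^*(\mathfrak b)$. The first statement now follows from Proposition \ref{formula}.

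Let $\g$ be a nilpotent Lie algebra with lower central series $(\g^i)$, and write $\g^i=V_i\oplus\g^{i+1}$. Let $\phi_\lambda$ act on $V_i$ as multiplication by $\lambda^i$. As $\lambda\to\infty$, the bracket $\phi_\lambda^{-1}[\phi_\lambda x,\phi_\lambda y]$ tends to that of $\gr\g$. Thus $\g\to\gr\g$, and the second statement follows.
\end{proof}

\section{The comparison with the associated graded group}

\subsection{Method of estimating the degrees}
By Proposition \ref{formula}, it is enough to estimate $\sigma^*$ for complex nilpotent Lie algebras with integer structure constants.

A lattice $\Lambda\subset O^z$ has {\it cotype} $e=(e_1\ge\dots\ge e_z\ge0)$ if $O^z/\Lambda\cong\bigoplus O/(t^{e_i})$. We write $|e|=\sum e_i$. We use two standard facts.

\begin{enumerate}
\item[(L1)] The lattices of cotype $e$ form one orbit of ${\rm GL}_z(O)$, of dimension $\sum_i(z+1-2i)e_i$. In particular, the lattices of colength $n$ form a variety of dimension at most $(z-1)n$.
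\item[(L2)] Let $E'$ be a direct summand of a free $O$-module $E$. The lattices in $E$ with a given intersection $\Lambda$ with $E'$ and a given image $M$ in $E/E'$ are parametrized by $\operatorname{Hom}_O(M,E'/\Lambda)$. This space has dimension $\operatorname{rank}(E/E')\cdot\dim_\C E'/\Lambda$.
\end{enumerate}

\begin{lemma}\label{lower}
Let $\g$ be a Lie algebra of dimension $h$ with a central subspace of codimension $r\ge1$. Then
\[
(\sqrt h-\sqrt r)^2-1\le\sigma^\lhd(\g)\le\sigma^{\le}(\g)\le h.
\]
\end{lemma}

\begin{proof}
The last inequality follows from (L1), and the middle one is clear. Put $K=\lceil\sqrt{hr}\rceil$, so that $r\le K\le h$. For every subspace $U$ of dimension $h-K$ in the given central subspace, $U+t\g[[t]]$ is an ideal of colength $K$. Hence $\dim Y_K^\lhd(\g)\ge(h-K)(K-r)$, and
\[
\sigma^\lhd(\g)\ge h+r-K-\frac{hr}{K}\ge h+r-2\sqrt{hr}-1.\qedhere
\]
\end{proof}

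The next bound can also be deduced from Rossmann's results on submodules invariant under one endomorphism \cite{Ros17}.

\begin{lemma}\label{blocks}
Let $\g$ be a nilpotent Lie algebra, let $x\in\g$, and put $q=\dim\ker\operatorname{ad}x$. Then $\sigma^\lhd(\g)\le q$.
\end{lemma}

\begin{proof}
The nilpotent operator $\operatorname{ad}x$ has $q$ Jordan blocks. Letting $T$ act as $\operatorname{ad}x$, we make $\g[[t]]$ a quotient of the free module $\C[[t,T]]^q$. Every ideal is a submodule. So $Y_n^\lhd(\g)$ embeds in the variety of submodules of colength $n$ in $\C[[t,T]]^q$. This punctual Quot scheme has dimension $qn-1$ by \cite[Theorem 1]{EL}.
\end{proof}

\subsection{A family of algebras of class $3$}
Let $m$ be a large integer, and put
\[
z=\tfrac12m(m+1),\quad \rho=\lceil2\sqrt{mz}\,\rceil,\quad \tau=\Big\lceil\sqrt{\rho^2+z^2/2}\,\Big\rceil,\quad a=\tau+2m-1.
\]
Then $\rho=O(m^{3/2})$ and $a=z/\sqrt2+O(m)$, where $O(\cdot)$ has its usual asymptotic meaning. Let $V=\C^a$, and let $Z$ be the space of dimension $z$ with basis $\{z_{ij}=z_{ji}:1\le i,j\le m\}$. For an alternating map $\omega\colon V\times V\to Z$ and a subspace $U\subset V$, let $\omega(U,U)$ be the span of the values of $\omega$ on $U\times U$.

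The next lemma is a dimension count of the kind used in \cite{BGH}.

\begin{lemma}\label{generic}
For large $m$, there is an alternating map $\omega$ with integer coefficients such that
\begin{enumerate}
\item[(i)] $\omega(U,U)=Z$ whenever $\dim U=a-\rho+1$;
\item[(ii)] $\omega(U,U)$ has codimension at most $2m$ in $Z$ whenever $\dim U=2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the maps $\omega$ for which $\omega(U,U)\subset Z'$ for some $U$ of dimension $k$ and some $Z'$ of codimension $l$. They form a closed set, since $(U,Z')$ ranges over a projective variety. Its codimension is at least
\[
l\binom k2-k(a-k)-l(z-l).
\]
For $(k,l)=(a-\rho+1,1)$ this equals $a^2/2+O(m^{7/2})$, while $a$ has order $m^2$. For $(k,l)=(2m,2m+1)$ it equals $(3-1/\sqrt2)m^3+O(m^2)$. Both numbers are positive for large $m$. So (i) and (ii) hold on a non-empty Zariski open set, and such a set contains an integer point.
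\end{proof}

Fix such an $\omega$. For an integer $c\ge0$, consider the space
\[
\g_{m,c}=\langle w,x_1,\dots,x_m,y_1,\dots,y_m\rangle\oplus V\oplus Z\oplus\C^c
\]
of dimension $h=2m+1+a+z+c$. Its non-zero brackets, up to anticommutativity, are
\[
\begin{array}{lllll}
\g_{m,c}&:&[x_i,w]=y_i,&[x_i,y_j]=z_{ij},&[v,v']=\omega(v,v')\quad(v,v'\in V).
\end{array}
\]
The Jacobi identity holds because $z_{ij}=z_{ji}$ and $Z$ is central. We have $\g_{m,c}^2=\langle y_1,\dots,y_m\rangle\oplus Z$ and $\g_{m,c}^3=Z$, so the class is $3$. The values of $\omega$ lie in $\g^3_{m,c}$. Hence $\gr\g_{m,c}$ is given by the same table with $\omega$ replaced by $0$.

\begin{proposition}\label{classthree}
For large $m$ and every $c\ge0$,
\[
h-z-m\le\sigma^*(\g_{m,c})\le h-z+1,\qquad \sigma^*(\gr\g_{m,c})\ge\big(\sqrt h-\sqrt{2m+1}\big)^2-1.
\]
\end{proposition}

\begin{proof}
Write $\g=\g_{m,c}$. The subspace $V\oplus Z\oplus\C^c$ is central in $\gr\g$, so the last inequality follows from Lemma \ref{lower}. Each hyperplane of $\g$ containing $\g^2$ gives a point of $Y_1^\lhd(\g)$. Hence $\sigma^*(\g)\ge\dim\g/\g^2=h-z-m$.

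Put $b=h-z$. It remains to prove that $\dim Y_n^{\le}(\g)\le bn$ for all $n$. For $H\in Y_n^{\le}(\g)$ define
\begin{itemize}
\item $\Lambda=H\cap Z[[t]]$, of cotype $e=(e_1,\dots,e_z)$;
\item $M$, the image of $H$ in $(\g/Z)[[t]]$;
\item $M_V=M\cap V[[t]]$, of cotype $f=(f_1,\dots,f_a)$;
\item $M'$, the image of $M$ in $(\g/(Z+V))[[t]]$, of colength $n'$.
\end{itemize}
Then $n=|e|+|f|+n'$. The data $(e,f,n')$ divide $Y_n^{\le}(\g)$ into finitely many constructible pieces. Let $D$ be the dimension of a non-empty piece.

We bound the choices of $\Lambda$, $M_V$ and $M'$ by (L1), and then those of $M$ and $H$ by (L2):
\[
D\le\sum_i(z+1-2i)e_i+\sum_i(a+1-2i)f_i+(b-a-1)n'+(b-a)|f|+b|e|.
\]
Subtracting $bn$, we obtain
\begin{equation}\label{defect}
D-bn\le\sum_{i=1}^z(z+1-2i)e_i-\sum_{i=1}^a(2i-1)f_i .
\end{equation}

We now use that $H$ is a subalgebra. Since $Z$ is central, $\omega(M_V,M_V)\subset\Lambda$. Choose a basis $v_1,\dots,v_a$ of $V[[t]]$ with $M_V=\bigoplus t^{f_i}Ov_i$. Fix $j$, and let $U_j\subset V$ be spanned by the constant terms of $v_j,\dots,v_a$. Then $\dim U_j=a-j+1$, and
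\[
t^{2f_j}\omega(v_i,v_{i'})\in\Lambda\qquad\text{for all }i,i'\ge j.
\]
Suppose that $\omega(U_j,U_j)$ has codimension at most $\kappa$ in $Z$. By Nakayama's lemma, the quotient of $Z[[t]]$ by the elements $\omega(v_i,v_{i'})$ with $i,i'\ge j$ is generated by $\kappa$ elements. Multiplication by $t^{2f_j}$ maps this quotient onto $t^{2f_j}(Z[[t]]/\Lambda)$. Therefore $e_{\kappa+1}\le2f_j$. Lemma \ref{generic}, applied with $j=\rho$ and $j=\tau$, gives
\[
e_1\le2f_\rho,\qquad e_{2m+1}\le2f_\tau .
\]

Put $e_{z+1}=0$. Summation by parts gives
\begin{align*}
\sum_{i=1}^z(z+1-2i)e_i&=\sum_{k=1}^zk(z-k)(e_k-e_{k+1})\\
&\le2mz\,e_1+\frac{z^2}4e_{2m+1}\le4mz\,f_\rho+\frac{z^2}2f_\tau .
\end{align*}
On the other hand, $f$ is non-increasing and $\rho\le\tau\le a$, so
\[
\sum_{i=1}^a(2i-1)f_i\ge\rho^2f_\rho+(\tau^2-\rho^2)f_\tau .
\]
By construction, $\rho^2\ge4mz$ and $\tau^2-\rho^2\ge z^2/2$. Thus the right side of \eqref{defect} is at most $0$.
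\end{proof}

\subsection{A family with a bounded degree of ideal growth}
Let $g\ge1$ and $N\ge2$. Let $\mathfrak h_{g,N}$ have the basis
\[
x,\quad a_iu^k,\quad b_ju^k,\quad z_{ij}u^k\qquad(1\le i,j\le g,\ \ 0\le k<N),
\]
where the $z_{ij}$ are now independent and $u^N=0$. Its dimension is $h=1+(g^2+2g)N$. Its non-zero brackets, up to anticommutativity, are
\[
\begin{array}{llll}
\mathfrak h_{g,N}&:&[a_iu^k,b_ju^l]=z_{ij}u^{k+l},&[x,a_iu^k]=a_iu^{k+1},\\[2pt]
&&[x,b_ju^k]=b_ju^{k+2}-b_ju^{k+1},&[x,z_{ij}u^k]=z_{ij}u^{k+2}.
\end{array}
\]
The basis elements other than $x$ span a $2$-step nilpotent Lie algebra. The operator $\operatorname{ad}x$ is a nilpotent derivation of it, because $u+(u^2-u)=u^2$. So $\mathfrak h_{g,N}$ is a nilpotent Lie algebra.

\begin{proposition}\label{normal}
We have
\[
\sigma^\lhd(\mathfrak h_{g,N})\le2g^2+2g+1,\qquad
\sigma^\lhd(\gr\mathfrak h_{g,N})\ge\big(\sqrt h-\sqrt{2gN+1}\big)^2-1.
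\]
\end{proposition}

\begin{proof}
On $\C[u]/(u^N)$, multiplication by $u$, by $u^2-u$ and by $u^2$ has kernel of dimension $1$, $1$ and $2$, respectively. Hence $\dim\ker\operatorname{ad}x=1+2g+2g^2$, and Lemma \ref{blocks} gives the first inequality.

Give $x$ the degree $1$, give $a_iu^k$ and $b_ju^k$ the degree $k+1$, and give $z_{ij}u^k$ the degree $k+2$. Let $F_s$ be the span of the basis elements of degree at least $s$. The table shows that $[F_s,F_{s'}]\subset F_{s+s'}$. In the associated graded algebra,
\[
a_iu^k=(\operatorname{ad}x)^ka_i,\qquad b_ju^k=(-\operatorname{ad}x)^kb_j,\qquad z_{ij}u^k=[a_i,b_ju^k].
\]
So this graded algebra is generated in degree $1$, and therefore $(F_s)$ is the lower central series.

The element $[x,z_{ij}u^k]$ lies in $F_{k+4}$. Hence the corresponding bracket, which has degree $k+3$, vanishes in $\gr\mathfrak h_{g,N}$. Thus the elements $z_{ij}u^k$ span a central subspace of codimension $2gN+1$ in $\gr\mathfrak h_{g,N}$. Lemma \ref{lower} gives the second inequality.
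\end{proof}

\subsection{The comparison theorem}\label{secB}

\begin{theoremB}
All groups below are finitely generated, torsion-free and nilpotent.
\begin{enumerate}
\item For every $\theta\in[\sqrt2-1,1]$ there are groups $G_m$ of class $3$, with $h(G_m)\to\infty$, such that for both choices of $*$
\[
\frac{\alpha^*(G_m)}{h(G_m)}\longrightarrow\theta,\qquad\frac{\alpha^*(\gr G_m)}{h(G_m)}\longrightarrow1 .
\]
\item For every $\varepsilon>0$ there are a constant $q$ and groups $G$ of arbitrarily large Hirsch length such that
\[
\alpha^\lhd(G)\le q,\qquad\alpha^\lhd(\gr G)\ge(1-\varepsilon)\,h(G).
\]
\end{enumerate}
\end{theoremB}

\begin{proof}
The algebras $\g_{m,c}$ and $\mathfrak h_{g,N}$ have integer structure constants, so they are complex Lie algebras of groups of the required kind. By Proposition \ref{formula}, the degrees of these groups and of their graded groups are the corresponding values of $\sigma^*$.

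(1) For $c=0$ we have $h=(1+1/\sqrt2)z+O(m)$, so $1-z/h\to\sqrt2-1$ as $m\to\infty$. As $c$ increases, $1-z/h$ increases to $1$ in steps of size at most $1/h$. So we can choose $c=c(m)$ with $1-z/h\to\theta$. Since $m/h\to0$, the claim follows from Proposition \ref{classthree} and the bound $\sigma^*\le h$.

(2) For $\mathfrak h_{g,N}$ we have $(2gN+1)/h\le3/(g+2)$. Choose $g$ so large that
\[
\Big(1-\sqrt{3/(g+2)}\Big)^2>1-\varepsilon ,
\]
and put $q=2g^2+2g+1$. Proposition \ref{normal} gives the claim for all large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH}
Buhler J., Gupta R., Harris J.,
Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups,
Journal of Algebra, 108 (1987), 269--279.

\bibitem{DL}
Denef J., Loeser F.,
Definable sets, motives and $p$-adic integrals,
Journal of the American Mathematical Society, 14 (2001), 429--469.

\bibitem{DG}
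Drozd Yu., Greuel G.-M.,
Semicontinuity for representations of one-dimensional Cohen--Macaulay rings,
arXiv:alg-geom/9602015.

\bibitem{dSG}
du Sautoy M., Grunewald F.,
Analytic properties of zeta functions and subgroup growth,
Annals of Mathematics (2), 152 (2000), 793--833.

\bibitem{dSL}
du Sautoy M., Loeser F.,
Motivic zeta functions of infinite-dimensional Lie algebras,
Selecta Mathematica, 10 (2004), 253--303.

\bibitem{dSW}
du Sautoy M., Woodward L.,
Zeta functions of groups and rings,
Lecture Notes in Mathematics, 1925, Springer, 2008.

\bibitem{EL}
Ellingsrud G., Lehn M.,
Irreducibility of the punctual quotient scheme of a surface,
Arkiv f\"or Matematik, 37 (1999), 245--254.

\bibitem{GSS}
Grunewald F., Segal D., Smith G.,
Subgroups of finite index in nilpotent groups,
Inventiones Mathematicae, 93 (1988), 185--223.

\bibitem{LW}
Lang S., Weil A.,
Number of points of varieties in finite fields,
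American Journal of Mathematics, 76 (1954), 819--827.

\bibitem{LS}
Lubotzky A., Segal D.,
Subgroup growth,
Progress in Mathematics, 212, Birkh\"auser, 2003.

\bibitem{Mus}
Musta\c t\u a M.,
Singularities of pairs via jet schemes,
Journal of the American Mathematical Society, 15 (2002), 599--615.

\bibitem{Paa}
Paajanen P.,
On the degree of polynomial subgroup growth in class $2$ nilpotent groups,
Israel Journal of Mathematics, 157 (2007), 323--332.

\bibitem{Pansu}
Pansu P.,
Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es,
Ergodic Theory and Dynamical Systems, 3 (1983), 415--445.

\bibitem{Ros17}
Rossmann T.,
Enumerating submodules invariant under an endomorphism,
Mathematische Annalen, 368 (2017), 391--417.

\bibitem{Ros18}
Rossmann T.,
Computing local zeta functions of groups, algebras, and modules,
Transactions of the American Mathematical Society, 370 (2018), 4841--4879.

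\bibitem{Sulca}
Sulca D.,
On the degree of polynomial subgroup growth of nilpotent groups,
arXiv:2109.04580.

\bibitem{Voll}
Voll C.,
A newcomer's guide to zeta functions of groups and rings,
arXiv:0906.1832.

\end{thebibliography}
\end{document}
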